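# A short proof of Green's trace formula for Kazhdan–Lusztig μ-coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. M. Green proved that, for a star reducible Coxeter group with bipartite Coxeter graph, every generalized Jones trace computes the leading Kazhdan–Lusztig coefficients μ(x,y) of fully commutative elements. We give a short proof under the same hypotheses. It compares the quotient map onto the Temperley–Lieb algebra with truncation of the Kazhdan–Lusztig basis, and the Jones trace with the standard form on the Hecke algebra. We also recover the other principal theorems of Green's paper.

## 1. Introduction

### Notation

Let $(W,S)$ be a Coxeter system with length function $\ell$, Bruhat order $<$, and left and right descent sets $L(w)$ and $R(w)$. For $s,t\in S$, write $s\sim t$ if $st\ne ts$, and let $m(s,t)$ be the order of $st$. A *long braid* is a word $sts\cdots$ of length $m(s,t)<\infty$ with $s\sim t$. The set $W_c$ of *fully commutative* elements consists of those $w$ with no long braid in any reduced word. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

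Put $A=\mathbb Z[v^{\pm1}]$, $A^-=\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. The Hecke algebra $H$ has standard basis $T_w$, normalized by $(T_s-v)(T_s+v^{-1})=0$. Its bar-invariant Kazhdan–Lusztig basis is
$$C_w=T_w+\sum_{z<w}p_{z,w}T_z,\qquad p_{z,w}\in v^{-1}A^-\cap v^{\ell(w)-\ell(z)}\mathbb Z[v^{\pm2}].\tag{1}$$
In particular, $C_s=T_s+v^{-1}$. For $z<w$, let $\mu(z,w)=\mu(w,z)$ be the coefficient of $v^{-1}$ in $p_{z,w}$. Put $\mu=0$ on all other pairs. Our $T_w,C_w,\mu$ are the $\widetilde T_w,C'_w,\tilde\mu$ of [G1].

The *generalized Temperley–Lieb algebra* $TL$ is the quotient of $H$ by the ideal generated by the elements
$$g_{st}=\sum_{w\in\langle s,t\rangle}v^{\ell(w)}T_w\qquad(s\sim t,\ m(s,t)<\infty).$$
Let $\theta:H\to TL$ be the quotient map. The elements $t_w=\theta(T_w)$, $w\in W_c$, form an $A$-basis of $TL$ [Gra, Theorem 6.2]. Let $\Lambda$ be their $A^-$-span. The bar involution descends to $TL$, and the *canonical basis* element $c_w$ is the unique bar-invariant element of $t_w+v^{-1}\Lambda$ [GL1, Theorem 2.3]. The anti-automorphism $T_w\mapsto T_{w^{-1}}$ also descends to $TL$, and we denote it by $*$.

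*Property F*, or *star reducibility*, is the following condition.

> **(F)** Every $w\in W_c$ is a product of commuting generators, or has a reduced word that begins or ends with two noncommuting letters.

This is [G1, Definition 3.3], since a star reduction of a fully commutative element deletes the outer letter of such a pair.

A *generalized Jones trace* is an $A$-linear map $\tau:TL\to A$ with $\tau(fg)=\tau(gf)$ and $\tau(f^*)=\tau(f)$ that has two further properties.

* *Almost orthonormality:* the form $\langle f,g\rangle=\tau(fg^*)$ satisfies $\langle t_x,t_y\rangle\in[x=y]+v^{-1}A^-$ for $x,y\in W_c$.
* *Homogeneity:* $\tau\theta(v^{\ell(w)}T_w)\in\mathbb Z[v^{\pm2}]$ for all $w\in W$.

In the language of [G1, Definitions 2.3 and 2.9], giving such a trace means that Property B holds with a homogeneous form.

### Statements

**Theorem A** ([G1, Theorem 7.10]). *Suppose that (F) holds and that the Coxeter graph is bipartite. For every generalized Jones trace and all $x,y\in W_c$, the coefficient of $v^{-1}$ in $\langle c_x,c_y\rangle$ is $\mu(x,y)$.*

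On the way we prove the following, which contains [G1, Theorem 5.13 and Proposition 6.3(i)].

**Theorem B.** *Suppose that (F) holds, and let $w\in W_c$ and $s\in S$. Then $c_w=\theta(C_w)$, and*
$$c_w\equiv t_w+v^{-1}\sum_{z\in W_c,\ z<w}\mu(z,w)\,t_z\pmod{v^{-2}\Lambda},\tag{2}$$
$$c_sc_w=\begin{cases}\delta c_w&\text{if }s\in L(w),\\ \sum_{z\in W_c,\ s\in L(z)}\mu(z,w)\,c_z&\text{if }s\notin L(w).\end{cases}\tag{3}$$

### Previous proofs

The only earlier proof of Theorem A in this generality that I know of is Green's. It has three stages.

1. A bound on $\theta(T_w)$ for certain $w\notin W_c$, called Property W, is derived from the trace and (F). This uses a family of sublattices of $\Lambda$ and a long case analysis [G1, §4].
2. Recurrences are developed for the Temperley–Lieb analogues of inverse Kazhdan–Lusztig polynomials. Comparison with Lusztig's star relations then gives (2) [G1, §5].
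3. Almost orthonormality is sharpened to a congruence modulo $v^{-2}$. This uses the size $n(w)$ of a largest commuting factor of $w$ and an iterated exchange of the two arguments [G1, §7].

In the sequel [G2], Green deduces Property W from (F) alone, using his theory of acyclic heaps. This gives Theorem B as stated. The rule (3) in types $ADE$ is due to Graham [Gra]. Earlier cases of $c_w=\theta(C_w)$ are in [FG], [GL2] and [Lo].

### What is new

The theorems are Green's, and the contribution here is the proof. It does not use Property W, the sublattices, the polynomial recurrences, the statistic $n(w)$, or heaps. It also uses no classification and no positivity theorem. Three arguments take their place.

* We study the difference between $\theta$ and truncation of the Kazhdan–Lusztig basis to $W_c$. This difference commutes with star operations, and two short inductions give Theorem B.
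* The star relations, both for $\mu$ and for the trace coefficients, follow directly from self-adjointness of $C_s$.
* In a minimal counterexample to Theorem A, a star operation moves exactly one descent along an edge of the Coxeter graph. This gives a parity contradiction.

Some ingredients are adapted from earlier work, and all of these are proved below. Lemma 1 is a form of an observation of Stembridge [St]; compare [G1, Lemmas 4.5 and 4.6]. The case division in Proposition 3 condenses [G1, Lemma 6.9]. Relation (11) for $\mu$ is Lusztig's [Lu, §10.4]. The colour count in §4 is a variant of [G1, Definition 7.5].

Sections 2–4 contain the whole proof of Theorems A and B. Section 5 is a supplement on Green's positivity theorems.

## 2. Preliminaries

Every left-handed statement below has a right-handed version, obtained by applying $*$.

**Standard facts about words** (see [BB] and [St]). Any two reduced words for an element are connected by commutations and long braid moves. If $s\sim t$ both lie in $L(w)$, then $m(s,t)<\infty$ and $w$ has a reduced word beginning with the long braid $sts\cdots$.

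Factors of fully commutative elements are fully commutative. For $w\in W_c$, commutations alone connect the reduced words. So if $r\in L(w)$, then in every reduced word for $w$ the first $r$ is preceded only by letters commuting with $r$. Deleting that $r$ gives a reduced word for $rw$. In particular, the elements of $L(w)$ commute, and
$$L(w)\setminus\{r\}\subseteq L(rw)\qquad(w\in W_c,\ r\in L(w)).\tag{4}$$

**Standard facts about $C_w$** ([KL, §2.3]). If $z<w$ and $s\in L(w)\setminus L(z)$, then
$$\mu(z,w)=[w=sz].\tag{5}$$
Moreover,
$$C_sC_w=\begin{cases}\delta C_w&\text{if }s\in L(w),\\ \sum_{z\in W,\ s\in L(z)}\mu(z,w)\,C_z&\text{if }s\notin L(w).\end{cases}\tag{6}$$
Hence the right ideal $H_s=\{h:C_sh=\delta h\}$ has basis $\{C_z:s\in L(z)\}$.

**Neighbours.** Fix $s\sim t$, and put $D_{st}=\{w:s\in L(w),\ t\notin L(w)\}$. Call $x\in D_{ts}$ and $z\in D_{st}$ *neighbours* if $z\in\{sx,tx\}$. Passing to a neighbour is a star operation. Write $N(x)$ for the set of neighbours of $x$; the pair $\{s,t\}$ will be clear from context.

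By (5), we have $\mu(z,x)=[z\in N(x)]$ for $x\in D_{ts}$ and $z\in D_{st}$. Thus (6) gives
$$C_sC_x\equiv\sum_{z\in N(x)}C_z\pmod{H_s\cap H_t}\qquad(x\in D_{ts}).\tag{7}$$

**Lemma 1.** *Let $u\in W_c$ and $s\in S$ with $su\notin W_c$, and let $r\in L(u)$. Then $s$ occurs in $u$. If $r\sim s$, then $r\in L(su)$. Otherwise $sru\notin W_c$.*

*Consequently, two neighbours either both lie in $W_c$ or both lie outside it.*

*Proof.* We have $su>u$. Start from a reduced word for $su$ beginning with $s$, and apply commutations until a long braid appears. This braid contains the first $s$ of the word, because deleting that letter leaves a reduced word for $u$. The word therefore has the form $\mathbf p\,(sts\cdots)\,\mathbf q$, where the letters of $\mathbf p$ commute with $s$. So $\mathbf p\,(ts\cdots)\,\mathbf q$ is a reduced word for $u$, and it contains $s$.

Suppose that $r\sim s$. In this word for $u$, the first $r$ precedes every $s$ and does not lie in $\mathbf p$. Hence $r=t$, and $t$ commutes with the letters of $\mathbf p$. The long braid can then be moved to the front, so $r\in L(su)$.

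Otherwise $r\notin\{s,t\}$. Deleting the first $r$ from our word for $su$ then gives a reduced word for $sru$ that still contains the braid.

Finally, let $x\in D_{ts}$ and $sx\in D_{st}$. If $sx\in W_c$, then its factor $x$ is in $W_c$. If $x\in W_c$, then $sx\in W_c$, since otherwise $t\in L(sx)$. ∎

## 3. Quotient versus truncation

For $w\in W_c$, put $b_w=\theta(C_w)$. The defining relations of $TL$ express each $\theta(T_z)$ with $z\notin W_c$ in terms of the $t_x$ with $\ell(x)<\ell(z)$. So the $b_w$ form a basis of $TL$, unitriangular with respect to the $t_w$ when ordered by length.

Define $A$-linear maps $\pi,\varepsilon:H\to TL$ by
$$\pi(C_w)=\begin{cases}b_w&\text{if }w\in W_c,\\0&\text{if }w\notin W_c,\end{cases}\qquad\qquad\varepsilon=\theta-\pi.$$
Thus $\varepsilon(C_w)=0$ for $w\in W_c$. The map $\varepsilon$ need not vanish identically, but it respects star operations.

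**Lemma 2.** *Let $s\sim t$.*

(a) *The maps $\theta$, $\pi$ and $\varepsilon$ vanish on $H_s\cap H_t$.*

(b) *For $h\in H_t$, we have $\varepsilon(C_sh)=b_s\,\varepsilon(h)$.*

*Proof.* (a) Let $s,t\in L(z)$. Then $z\notin W_c$, so $\pi(C_z)=0$. Both $T_s$ and $T_t$ act on $C_z$ as $v$, so $g_{st}$ acts on it as the nonzero scalar $\sum_{w\in\langle s,t\rangle}v^{2\ell(w)}$. Since $TL$ is free over $A$, we get $\theta(C_z)=0$.

(b) By (a), we may take $h=C_x$ with $x\in D_{ts}$. Apply (7) and the last assertion of Lemma 1. If $x\in W_c$, both sides vanish. If $x\notin W_c$, then $\pi$ kills both $C_x$ and $C_sC_x$, and the claim holds because $\theta$ is a homomorphism. ∎

From now on, assume (F).

**Proposition 3.** *For all $s\in S$ and $u\in W_c$, we have $\varepsilon(C_sC_u)=0$. Equivalently, the basis $\{b_w\}$ satisfies the rule (3).*

*Proof.* We induct on $\ell(u)$, for all $s$ at once. Three cases are immediate.

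* If $s\in L(u)$, then $C_sC_u=\delta C_u$.
* If $s\sim t$ for some $t\in L(u)$, apply Lemma 2(b).
* If $s$ does not occur in $u$, then $C_sC_u=C_{su}$ by (5) and (6), and $su\in W_c$ by Lemma 1.

So assume that $s\notin L(u)$, that $s$ commutes with every element of $L(u)$, and that $s$ occurs in $u$. Then neither $u$ nor $su$ is a product of commuting generators. We claim that, for some $r\sim t$, there is a reduced factorization of one of these kinds:

(i) $u=ztr$;

(ii) $u=rtz$, where $s$ commutes with $r$ and $t$;

(iii) $u=rtz$, where $s$ commutes with $r$, $s\sim t$, and $su\notin W_c$.

If $su\notin W_c$, this is (F) applied to $u$. If $su\in W_c$, apply (F) to $su$ instead. The first $s$ of the resulting word is not in a final noncommuting pair, because $s$ occurs again later. It is not in an initial noncommuting pair, because it commutes with the letters before it and with $L(u)$. Deleting it gives (i) or (ii).

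In cases (ii) and (iii), put $y=tz$. By (7),
$$C_rC_y=C_u+[r\in L(z)]\,C_z+h\qquad\text{with }h\in H_r\cap H_t.$$
Since $C_s$ commutes with $C_r$, we get
$$C_sC_u=C_r(C_sC_y)-[r\in L(z)]\,C_sC_z-C_sh.\tag{8}$$
By induction, $\varepsilon$ kills the middle term. We show that it kills the other two.

In case (ii), $C_s$ preserves $H_r$ and $H_t$. So Lemma 2 and induction give $\varepsilon(C_sh)=0$ and $\varepsilon(C_rC_sC_y)=b_r\,\varepsilon(C_sC_y)=0$. Case (i) is the same argument with the right-handed versions of (7) and Lemma 2, since left and right multiplications commute.

In case (iii), Lemma 2 gives $\varepsilon(C_sh)=b_s\,\varepsilon(h)=0$. Lemma 1, applied first to $u$ and then to $y$, gives $sy\notin W_c$ and $t\in L(sy)$. So $sy$ has a reduced word beginning with $sts$, and therefore $s\in L(z)$. Now (7) reads
$$C_sC_y=C_z+h'\qquad\text{with }h'\in H_s\cap H_t.\tag{9}$$
By Lemma 2 and induction, $\varepsilon(C_rC_sC_y)=\varepsilon(C_rC_z)+b_r\,\varepsilon(h')=0$. ∎

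Let $\Lambda'$ be the $A^-$-span of the $b_w$. Proposition 3 shows that $b_s\Lambda'\subseteq v\Lambda'$, and that $b_sb_z\in\Lambda'$ when $s\notin L(z)$.

**Proposition 4.** *For all $w\in W_c$, we have $\varepsilon(T_w)\in v^{-2}\Lambda'$.*

*Proof.* We induct on $\ell(w)$. If $w$ is a product of commuting generators, then every $z\le w$ lies in $W_c$, so $\varepsilon(T_w)=0$. Otherwise, by (F) and symmetry, we may assume that $w=stu$ is reduced with $s\sim t$. Put $h=C_tT_u=T_{tu}+v^{-1}T_u\in H_t$. Then
$$T_w=C_sh-v^{-1}T_{tu}-v^{-1}C_sT_u.$$
Induction handles the middle term.

For the first term, induction gives $\varepsilon(h)\in v^{-2}\Lambda'$. By Proposition 3, the element $\varepsilon(h)=b_t\theta(T_u)-\pi(h)$ involves only those $b_z$ with $t\in L(z)$. These have $s\notin L(z)$, so $\varepsilon(C_sh)=b_s\,\varepsilon(h)\in v^{-2}\Lambda'$.

For the last term, consider the linear map
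$$\Delta(f)=\varepsilon(C_sf)-b_s\,\varepsilon(f)=b_s\pi(f)-\pi(C_sf).$$
If $z\in W_c$ or $s\in L(z)$, then $\Delta(C_z)=0$. For all other $z$, we have $\Delta(C_z)=-\pi(C_sC_z)\in\Lambda'$ by (6). Since $T_u\in C_u+\sum_z v^{-1}A^-C_z$, it follows that $\Delta(T_u)\in v^{-1}\Lambda'$. By induction,
$$\varepsilon(C_sT_u)=b_s\,\varepsilon(T_u)+\Delta(T_u)\in v^{-1}\Lambda',$$
as required. ∎

**Proof of Theorem B.** Inverting (1) gives
$$T_w\equiv C_w-v^{-1}\sum_{z<w}\mu(z,w)\,C_z\pmod{\textstyle\sum_z v^{-2}A^-C_z}.$$
Apply $\pi$ and use Proposition 4. For $w\in W_c$, this gives
$$t_w\equiv b_w-v^{-1}\sum_{z\in W_c,\ z<w}\mu(z,w)\,b_z\pmod{v^{-2}\Lambda'}.$$
The change of basis is unitriangular, so $\Lambda'=\Lambda$, and inverting it gives (2) with $b_w$ in place of $c_w$. As $b_w$ is bar-invariant, $b_w=c_w$. Rule (3) is now Proposition 3. ∎

In particular, (7) and Lemmas 1 and 2(a) give
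$$c_sc_x=\sum_{z\in N(x)}c_z\qquad(s\sim t,\ x\in D_{ts}\cap W_c).\tag{10}$$

## 4. Proof of Theorem A

The form $\langle\ ,\ \rangle$ is symmetric, and left and right multiplication by $c_s$ are self-adjoint for it. Also $\langle c_x,c_y\rangle\in[x=y]+v^{-1}A^-$. For $x,y\in W_c$, let $\beta(x,y)$ be the coefficient of $v^{-1}$ in $\langle c_x,c_y\rangle$. We must show that the symmetric function $d=\beta-\mu$ is zero.

**Step 1.** *If $d(x,y)\ne0$, then $\ell(x)\not\equiv\ell(y)\pmod 2$, $L(x)=L(y)$ and $R(x)=R(y)$.*

The elements $v^{\ell(w)}T_w$ span a $\mathbb Z[v^{\pm2}]$-subalgebra of $H$, which by (1) contains every $v^{\ell(w)}C_w$. So homogeneity gives $\langle c_x,c_y\rangle\in v^{\ell(x)+\ell(y)}\mathbb Z[v^{\pm2}]$. Thus $\beta$, like $\mu$, vanishes when the lengths have equal parity.

If $s\in L(x)\setminus L(y)$, then (3) gives
$$\delta\langle c_x,c_y\rangle=\langle c_x,c_sc_y\rangle=\sum_{z\in W_c,\ s\in L(z)}\mu(z,y)\langle c_x,c_z\rangle.$$
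Taking constant terms yields $\beta(x,y)=\mu(x,y)$. The other cases of unequal descent sets are symmetric.

**Step 2.** *Let $s\sim t$, $x\in D_{ts}\cap W_c$ and $y\in D_{st}\cap W_c$. Then each of $f=\beta,\mu,d$ satisfies*
$$\sum_{z\in N(x)}f(z,y)=\sum_{z\in N(y)}f(x,z).\tag{11}$$

For $\beta$, apply (10) to $\langle c_sc_x,c_y\rangle=\delta\langle c_x,c_y\rangle=\langle c_x,c_tc_y\rangle$.

For $\mu$, use the bilinear form $(\ ,\ )$ on $H$ for which the $T_w$ are orthonormal. Left multiplication by $T_s$ is self-adjoint, since on each pair $T_w,T_{sw}$ with $sw>w$ its matrix is $\left(\begin{smallmatrix}0&1\\1&v-v^{-1}\end{smallmatrix}\right)$. Hence $(C_sC_x,C_y)=\delta(C_x,C_y)=(C_x,C_tC_y)$. By (1), the coefficient of $v^{-1}$ in $(C_z,C_w)$ is $\mu(z,w)$. So (6) gives
$$\sum_{z:\ s\in L(z)}\mu(x,z)\mu(z,y)=\sum_{z:\ t\in L(z)}\mu(x,z)\mu(z,y).$$
Cancel the terms with both $s$ and $t$ in $L(z)$. On the left there remain the $z\in D_{st}$, for which $\mu(x,z)=[z\in N(x)]$. On the right there remain the $z\in D_{ts}$, for which $\mu(z,y)=[z\in N(y)]$. This is (11) for $\mu$, and subtraction gives it for $d$.

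**Step 3.** Suppose that $d\ne0$. Call $(x,y)$ *minimal* if $d(x,y)\neq0$ and $\ell(x)+\ell(y)$ is as small as possible. Let $S=S_0\sqcup S_1$ be a bipartition of the Coxeter graph, and put
$$\kappa(w)=|L(w)\cap S_0|+|R(w)\cap S_1|.$$

*Claim: every minimal pair $(x,y)$ satisfies $\ell(x)\equiv\kappa(x)\pmod2$.*

We induct on $\ell(x)$. If $x$ is a product of commuting generators, then $\kappa(x)=\ell(x)$. Otherwise, by (F), we may assume that $x=stu$ is reduced with $s\sim t$, the right-handed case being the same. Then $sx\in D_{ts}$, and $y\in D_{st}$ by Step 1.

Apply (11) to $d$ and the pair $(sx,y)$. We have $x\in N(sx)\subseteq\{x,u\}$ and $N(y)\subseteq\{ty,sy\}$. By minimality, $d(u,y)=d(sx,sy)=0$. Therefore $ty\in N(y)\subseteq W_c$ and
$$d(sx,ty)=d(x,y)\neq0.$$
So $(sx,ty)$ is also minimal. Step 1 for these two pairs, together with (4), gives
$$R(sx)\subseteq R(x)=R(y)\subseteq R(ty)=R(sx),$$
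$$L(x)\setminus\{s\}\subseteq L(sx)\setminus\{t\}=L(ty)\setminus\{t\}\subseteq L(y)\setminus\{s\}=L(x)\setminus\{s\}.$$
All these inclusions must be equalities. Thus $R(sx)=R(x)$, and $L(sx)$ is obtained from $L(x)$ by replacing $s$ with $t$. Since $s$ and $t$ have different colours, $\kappa(sx)=\kappa(x)\pm1$. The claim follows by induction.

Now take a minimal pair $(x,y)$. The pair $(y,x)$ is also minimal, and $\kappa(x)=\kappa(y)$ by Step 1. The claim gives $\ell(x)\equiv\ell(y)\pmod 2$, contradicting Step 1. Hence $d=0$. ∎

## 5. Supplement: positivity

For completeness we derive the remaining principal results of [G1], its Theorems 6.13 and 6.16. As in [G1, §6], the additional tool is the product rule for Chebyshev polynomials.

Green's *Property S* says that every $x\notin W_c$ can be taken, by repeatedly passing to a shorter left or right neighbour, to an element with two noncommuting descents on the same side.

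**Theorem C.** *Suppose that (F) holds. Then the structure constants of the basis $\{c_w\}$ lie in $\mathbb Z_{\ge0}[\delta]$. If Property S also holds, then for all $x,y\in W$ and $z\in W_c$, the coefficient of $C_z$ in $C_xC_y$ lies in $\mathbb Z_{\ge0}[\delta]$.*

*Proof.* Let $P$ be the $\mathbb Z_{\ge0}[\delta]$-span of the $c_w$. By (3), the right ideal $E_t=\{f:c_tf=\delta f\}$ has basis $\{c_w:t\in L(w)\}$.

*Strings.* Fix $r\sim t$ and put $m=m(r,t)$. Let $\sigma$ act on $E_r\oplus E_t$ as left multiplication by $c_t$ on $E_r$ and by $c_r$ on $E_t$. By (10), $\sigma$ is the adjacency operator of the neighbour relation on $W_c$. The components of this relation are paths $w_0<w_1<\dots<w_{m-2}$, called *strings*, which are infinite if $m=\infty$.

Put $U_0=1$, $U_1=\sigma$ and $U_{k+1}=\sigma U_k-U_{k-1}$. Then $U_kc_{w_0}=c_{w_k}$ for $k\le m-2$. For finite $m$, we have $U_{m-1}c_{w_0}=0$, and hence $U_{m-1+i}c_{w_0}=-U_{m-1-i}c_{w_0}$ for $0\le i\le m-1$. The Chebyshev identity
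$$U_kU_j=U_{|j-k|}+U_{|j-k|+2}+\dots+U_{j+k}$$
now shows that, for $j,k\le m-2$, the element $U_kc_{w_j}$ is the sum of the $c_{w_i}$ with
$$i=|j-k|,\ |j-k|+2,\ \dots,\ \min(j+k,\ 2m-4-j-k).$$
So for $k\le m-2$, the operator $U_k$ maps $P\cap(E_r\oplus E_t)$ into $P$. The same holds for right strings.

*Generators.* We show that $c_sc_u\in P$ by the induction of Proposition 3. In the three immediate cases, the product is $\delta c_u$, a sum (10), or $c_{su}$. In cases (i) and (ii), $u=w_k$ with $k\ge1$ in a string whose operator $\sigma$ commutes with left multiplication by $c_s$. Hence $c_sc_u=U_k(c_sc_{w_0})\in P$. In case (iii), equations (8) and (9) give
$$c_sc_u=c_rc_z-[r\in L(z)]\,\delta c_z.$$
This is $0$ or $c_rc_z$, and so lies in $P$.

*General elements.* We show that $c_xP\subseteq P$ by induction on $\ell(x)$. If $x$ is a product of commuting generators, then $c_x$ is the product of the corresponding $c_s$. If $x=w_k$ in a left string with $k\ge1$, then $c_xf=U_k(c_{w_0}f)\in P$ for all $f\in P$.

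By (F), the remaining case is $x=w_k$ in a right $\{r,t\}$-string with $k\ge1$. Say $t\in R(w_0)$, and let $a=trt\cdots$ have length $k+1$. Applying the right-handed $U_k$ to $\delta c_{w_0}=c_{w_0}c_t$ gives $\delta c_x=c_{w_0}c_a$. Since $a$ lies in a left string starting at a generator, $c_aP\subseteq P$. Hence $\delta c_xP\subseteq P$. The structure constants are bar-invariant, so they lie in $\mathbb Z[\delta]$, and therefore $c_xP\subseteq P$.

*Property S.* We show that $\varepsilon(C_x)=0$ for every $x\in W$, by induction on $\ell(x)$. This is known if $x\in W_c$, or if $x$ has two noncommuting descents on one side. Otherwise, up to symmetry, $x=sx'$ has a shorter neighbour $x'\in D_{ts}$. By (7), Lemma 2 and induction,
$$\varepsilon(C_x)=c_s\,\varepsilon(C_{x'})-[tx'\in N(x')]\,\varepsilon(C_{tx'})=0.$$
Thus $\theta=\pi$. Applying $\theta$ to $C_xC_y$ shows that the coefficient of $C_z$, for $z\in W_c$, is zero or a structure constant of $\{c_w\}$. ∎
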